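\documentclass[leqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\alg}{\mathbb{A}}
\newcommand{\balg}{\mathbb{B}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\rea}{\mathbb{R}}
\newcommand{\com}{\mathbb{C}}
\newcommand{\fie}{\Bbbk}
\newcommand{\hd}{\mathsf{H}}
\newcommand{\kc}{\mathsf{c}}
\newcommand{\la}{\lambda}
\newcommand{\hnabla}{\widehat{\nabla}}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\adj}{adj}

\begin{document}
\title[Left-symmetric algebras and improper affine spheres]{A short proof of Fox's theorem on left-symmetric algebras and homogeneous improper affine spheres}
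\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D.~J.~F. Fox proved that, for a triangularizable left-symmetric algebra with nondegenerate trace form and codimension one derived Lie subalgebra, the exponential of the characteristic polynomial solves a Monge-Amp\`ere equation and its level sets are homogeneous improper affine spheres. A short, self-contained proof is given, valid over any field of characteristic zero. Elimination along the invariant flag moves every point, by symmetries of the polynomial, onto the line spanned by the right principal idempotent. This reduces the theorem to a computation at the origin. The proof also yields the constant in the equation and shows that triangularizability can be weakened to solvability.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $\alg$ be an $n$-dimensional vector space over a field $\fie$ of characteristic zero, with its flat connection $\hnabla$ and a constant volume form $\Psi$. Determinants of bilinear forms are computed in a basis of volume one, and $\hd(F) = \det \hess F$. For a polynomial $P$ there holds $\hess e^{P} = e^{P}(\hess P + dP \otimes dP)$, so the Monge-Amp\`ere equation $\hd(e^{P}) = \kc e^{nP}$ is the polynomial identity
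\begin{align}\label{ma}
\det(\hess P + dP \otimes dP) = \kc,
\end{align}
which is meaningful over $\fie$. This note concerns solutions of \eqref{ma} whose level sets are homogeneous \textit{improper affine spheres}, that is, hypersurfaces with a constant affine normal. The definition is recalled in section \ref{normalsection}.

Given a bilinear product $\star$ on $\alg$, write $L(x)y = x \star y = R(y)x$ and $[x, y] = x\star y - y \star x$. The pair $(\alg, \star)$ is a \textit{left-symmetric algebra} (\textit{LSA}) if $[L(x), L(y)] = L([x, y])$ for all $x$ and $y$. In this case $[\,\cdot\,,\cdot\,]$ is a Lie bracket, and the defining identity can be rewritten as
\begin{align}\label{lsa}
R(x \star y) = R(y)R(x) + [L(x), R(y)].
\end{align}
Put $\la = \tr R$ and $\balg = [\alg, \alg]$. The \textit{characteristic polynomial} and the \textit{trace form} are
\begin{align}\label{defs}
&P(x) = \det(I + R(x)),& &\tau(x, y) = \tr R(x)R(y) = \la(x \star y),
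\end{align}
the last equality being the trace of \eqref{lsa}. Since $\tau$ is symmetric, $\la$ vanishes on $\balg$. When $\tau$ is nondegenerate, the \textit{right principal idempotent} is the vector $r$ defined by $\tau(\,\cdot\,, r) = \la$. The LSA is \textit{triangularizable} if the operators $L(x)$ all preserve one complete flag.

Each $a \in \alg$ determines an affine vector field $x \mapsto a + a \star x$. When $\fie$ is $\rea$ or $\com$, the flows of these fields define the canonical affine action on $\alg$ of the simply-connected Lie group $G$ with Lie algebra $\alg$. If $\alg$ is triangularizable and $b \in \balg$, then $L(b)$ is nilpotent, and the time one flow is defined over any $\fie$ by the finite sum
\begin{align}\label{flow}
\phi_{b}(x) = x + \sum_{k \geq 1}\tfrac{1}{k!}L(b)^{k-1}(b + b \star x).
\end{align}
Let $U$ be the group of affine transformations generated by the $\phi_{b}$, $b \in \balg$.

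The following is the main theorem of \cite{Fox}, with the constants made explicit. Over fields for which there is no Lie group $G$, the group $U$ takes the place of the subgroup $H$.

\begin{theorem}[D.~J.~F. Fox; Theorem 1.1 of \cite{Fox}]\label{maintheorem}
Suppose the $n$-dimensional LSA $(\alg, \star)$ over $\fie$ is triangularizable, $\tau$ is nondegenerate, and $\balg$ has codimension one.
\begin{enumerate}
\item\label{m1} $P(x + tr) = P(x) + t$, and $\hd(e^{P}) = \kc e^{nP}$ with $\kc = (-1)^{n-1}\det \tau \neq 0$.
\item\label{m2} Every level set of $P$ is an improper affine sphere with affine normal $r$. If $\fie = \rea$, its equiaffine normal is $\pm|\kc|^{1/(n+1)}r$.
\item\label{m3} The Lie algebra $\balg$ is unimodular, and the level sets of $P$ are the orbits of $U$. If $\fie$ is $\rea$ or $\com$, they are the orbits of a closed unimodular subgroup $H \subset G$ with Lie algebra $\balg$.
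\end{enumerate}
\end{theorem}

The proof in \cite{Fox} first determines the structure of the algebra. It exhibits $\alg$ as a graph extension, in the sense of Y. Choi, of a Hessian LSA on $\balg$, and computes $P$ using the characterizations of complete LSAs due to J. Helmstetter \cite{Helmstetter} and D. Segal \cite{Segal}. The Monge-Amp\`ere equation is then obtained from a transformation law under $G$, and the affine normal from a general formula for level sets of translationally homogeneous functions. Homogeneity comes last, from the description of the image of the developing map. (See Theorems 2.3, 4.3, and 6.10, Corollary 3.3, and Lemmas 3.5, 6.1, 6.4, and 6.5 of \cite{Fox}. All numbers refer to the arXiv version.)

Here homogeneity is proved first. At most $n-1$ of the maps \eqref{flow} suffice to move any point onto the line $\langle r \rangle$ spanned by $r$, and on this line $P(sr) = 1 + s$. The other claims then follow from the Taylor expansion of $P$ to second order at the origin. No auxiliary algebra, completeness criterion, or developing map is needed.

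Several ingredients are taken from earlier work, and are proved again so that the argument is complete. Lemma \ref{flaglemma} and its proof are Fox's (Lemma 6.9 and the beginning of the proof of Theorem 6.10 in \cite{Fox}). The invariance of $P$ in Lemma \ref{invariancelemma} is due to Helmstetter \cite{Helmstetter}; see also section 1 of \cite{Gichev}. Transporting the affine normal or the Hessian determinant from the origin by symmetries is the method used by M. Eastwood and V. Ezhov for the Cayley hypersurfaces \cite[Proposition 4]{Eastwood-Ezhov}, and by Y. Choi and H. Kim for the graphs associated with complete Hessian LSAs \cite[section 2]{Choi-Kim}. Lemma \ref{eliminationlemma} is an elementary instance of the classical principle that a unipotent affine group with an open orbit is transitive, which is usually deduced from the closedness of unipotent orbits \cite[Proposition 4.10]{Borel}. The contribution of this note is the observation that this instance can be checked directly from \eqref{flow}, and that it replaces the structure theory.

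Section \ref{normalsection} computes the affine normal of a level set, and section \ref{proofsection} proves Theorem \ref{maintheorem}. The remaining sections are not needed for the proof. Section \ref{solvablesection} extends the theorem to LSAs with solvable Lie algebra and recovers the two supplementary claims of Theorem 6.10 of \cite{Fox}. Section \ref{examplesection} gives examples.

\section{The affine normal of a level set}\label{normalsection}
This section fixes the definition of the affine normal and relates it to \eqref{ma}.

Let $N$ be a vector field transverse to a hypersurface $\Sigma \subset \alg$. For $X$ and $Y$ tangent to $\Sigma$, the second fundamental form $h(X, Y)$ is the coefficient of $N$ in $\hnabla_{X}Y$. Call $N$ an \textit{affine normal} if $\hnabla_{X}N$ is tangent to $\Sigma$ for all tangent $X$, and there is a constant $\delta \neq 0$ such that
\begin{align}\label{normal}
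\det\big(h(X_{i}, X_{j})\big) = \delta\,\Psi(X_{1}, \dots, X_{n-1}, N)^{2}
\end{align}
for every tangent frame $X_{1}, \dots, X_{n-1}$. In particular $h$ is then nondegenerate. Over $\rea$, these conditions with $|\delta| = 1$ are the usual definition of the \textit{equiaffine} (Blaschke) \textit{normal}, which they determine up to sign \cite[chapter II, section 3]{Nomizu-Sasaki}. Replacing $N$ by a constant multiple $aN$ replaces $h$ by $a^{-1}h$ and $\delta$ by $a^{-n-1}\delta$, so the equiaffine normal is $\pm|\delta|^{1/(n+1)}N$. Over other fields the derivatives are understood formally. A connected hypersurface is an \textit{improper affine sphere} if it has a constant affine normal.

The next lemma is a form of the standard criterion for a graph to be an improper affine sphere.

\begin{lemma}\label{normallemma}
If a polynomial $P$ satisfies $P(x + tr) = P(x) + t$ for some vector $r$ and solves \eqref{ma} with $\kc \neq 0$, then $r$ is an affine normal of every level set of $P$, with $\delta = (-1)^{n-1}\kc$.
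\end{lemma}
\begin{proof}
A level set meets each line parallel to $r$ once, so is a connected graph over a hyperplane. There hold $\hnabla r = 0$, $dP(r) = 1$, and $\hess P(r, \,\cdot\,) = 0$. Put $g = \hess P + dP \otimes dP$ and $N = r$. For tangent fields $X$ and $Y$, differentiating $dP(Y) = 0$ along $X$ gives $\hess P(X, Y) + h(X, Y) = 0$. Thus
\begin{align*}
&g(X, Y) = -h(X, Y),& &g(X, r) = 0,& &g(r, r) = 1.
\end{align*}
Evaluating \eqref{ma} in the frame $X_{1}, \dots, X_{n-1}, r$ yields \eqref{normal} with $\delta = (-1)^{n-1}\kc$.
\end{proof}

\section{The invariant flag and the orbits of the derived subalgebra}\label{proofsection}
Throughout this section $(\alg, \star)$ satisfies the hypotheses of Theorem \ref{maintheorem}. Fix a complete flag $0 = \V_{0} \subset \V_{1} \subset \dots \subset \V_{n} = \alg$ preserved by $L(\alg)$. Commutators act as zero on the one-dimensional quotients $\V_{i}/\V_{i-1}$, so
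\begin{align}\label{lower}
L(b)\V_{i} \subset \V_{i-1} \qquad \text{for } b \in \balg \text{ and } 1 \leq i \leq n.
\end{align}

\begin{lemma}[Fox \cite{Fox}]\label{flaglemma}
$\V_{1} = \langle r \rangle$, $\la(r) = 1$, $\ker \la = \balg$, and $x \star r = \la(x)r$ for all $x \in \alg$. Thus $R(r)$ is the projection onto $\langle r \rangle$ along $\balg$.
\end{lemma}
\begin{proof}
Let $u$ span $\V_{1}$, so that $x \star u = \mu(x)u$ for a linear form $\mu$. Then $\la(u) = \tr R(u) = \mu(u)$ and $\tau(x, u) = \mu(x)\la(u)$. Since $\tau$ is nondegenerate, $\la(u) \neq 0$, and $u$ can be rescaled so that $\la(u) = \mu(u) = 1$. Both $\la$ and $\mu$ vanish on the hyperplane $\balg$, the latter by \eqref{lower}. Hence $\mu = \la$ and $\ker \la = \balg$. Finally $\tau(\,\cdot\,, u) = \la$, so $u = r$.
\end{proof}

By \eqref{lower}, the linear part $e^{L(b)}$ of $\phi_{b}$ has determinant one and fixes $r$. Consequently every $\phi \in U$ preserves $\Psi$ and satisfies
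\begin{align}\label{commute}
\phi(x + tr) = \phi(x) + tr.
\end{align}

\begin{lemma}[Helmstetter \cite{Helmstetter}]\label{invariancelemma}
$P$ is invariant under $U$.
\end{lemma}
\begin{proof}
Let $b \in \balg$. By \eqref{flow}, the polynomial curve $x_{t} = \phi_{tb}(x)$ solves $\dot{x}_{t} = b + b \star x_{t}$. By \eqref{lsa}, $M = I + R(x_{t})$ satisfies
\begin{align*}
\dot{M} = R(b) + R(x_{t})R(b) + [L(b), R(x_{t})] = MR(b) + [L(b), M].
\end{align*}
The adjugate matrix satisfies $\adj(M)M = M\adj(M) = (\det M)I$, so
\begin{align*}
\tfrac{d}{dt}\det M = \tr\big(\adj(M)\dot{M}\big) = \big(\la(b) + \tr L(b) - \tr L(b)\big)\det M = 0.
\end{align*}
Hence the polynomial $t \mapsto P(x_{t})$ is constant, and $P(\phi_{b}(x)) = P(x)$.
\end{proof}

\begin{lemma}\label{eliminationlemma}
Every orbit of $U$ meets the line $\langle r \rangle$.
\end{lemma}
\begin{proof}
Let $x \in \V_{i}$ with $i \geq 2$, and take $b = \la(x)r - x$. By Lemma \ref{flaglemma}, $b \in \balg \cap \V_{i}$. By \eqref{lower}, all terms of \eqref{flow} other than $x$ and $b$ lie in $\V_{i-1}$. Since also $x + b = \la(x)r \in \V_{i-1}$, it follows that $\phi_{b}(x) \in \V_{i-1}$. Repeating this step moves $x$ into $\V_{1} = \langle r \rangle$.
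\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheorem}]
Because $R(r)$ is a projection of rank one, $P(sr) = 1 + s$. By Lemma \ref{eliminationlemma}, any $x \in \alg$ can be written $x = \phi(sr)$ with $\phi \in U$ and $s \in \fie$. By \eqref{commute} and Lemma \ref{invariancelemma},
\begin{align*}
P(x + tr) = P\big(\phi((s + t)r)\big) = 1 + s + t.
\end{align*}
This shows that $P(x + tr) = P(x) + t$ and that $x$ lies in the orbit of $(P(x) - 1)r$. As $P$ is constant on orbits, the orbits of $U$ are exactly the level sets of $P$.

The affine map $\psi(y) = \phi(y + sr)$ sends $0$ to $x$, preserves $\Psi$, and satisfies $P \circ \psi = P + s$. It therefore preserves $g = \hess P + dP \otimes dP$, and so $\det g_{x} = \det g_{0}$. Expanding the determinant in \eqref{defs} gives
\begin{align*}
P(y) = 1 + \la(y) + \tfrac{1}{2}\big(\la(y)^{2} - \tau(y, y)\big) + (\text{terms of degree at least three}),
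\end{align*}
so $g_{0} = 2\la \otimes \la - \tau$. Both $g_{0}$ and $\tau$ make $\balg$ orthogonal to $r$, while $g_{0} = -\tau$ on $\balg$ and $g_{0}(r, r) = 1 = \tau(r, r)$. Hence $\det g_{0} = (-1)^{n-1}\det \tau$. This proves \eqref{m1}, and \eqref{m2} follows from Lemma \ref{normallemma}.

For $b \in \balg$, the operator $\ad(b)$ is a sum of commutators and maps $\alg$ into $\balg$. Its restriction to $\balg$ is therefore traceless, so $\balg$ is unimodular. If $\fie$ is $\rea$ or $\com$, let $H$ be the identity component of the kernel of the homomorphism $G \to (\fie, +)$ with differential $\la$. It is closed and connected with Lie algebra $\ker \la = \balg$, so is unimodular. It is generated by the elements $\exp b$, $b \in \balg$, which act on $\alg$ as the maps $\phi_{b}$. Thus $H$ and $U$ have the same orbits. This proves \eqref{m3}.
\end{proof}

\section{Solvable LSAs and the weights of the principal idempotent}\label{solvablesection}
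The Lie algebra of a triangularizable LSA with nondegenerate trace form is solvable, because $L$ is then faithful. Solvability is all that the preceding proof requires.

\begin{corollary}\label{solvablecorollary}
Theorem \ref{maintheorem} remains true if triangularizability is replaced by solvability of the Lie algebra $(\alg, [\,\cdot\,,\cdot\,])$.
\end{corollary}
\begin{proof}
Extend scalars to the algebraic closure of $\fie$. This preserves the hypotheses on $\tau$ and $\balg$ and does not change $r$. By Lie's theorem the extended LSA is triangularizable. It follows that, over $\fie$, $\la(r) = 1$, $\ker \la = \balg$, $x \star r = \la(x)r$, and $L(b)$ is nilpotent for $b \in \balg$. Engel's theorem, applied to the action of $\balg$ on $\alg/\langle r \rangle$, gives a complete flag over $\fie$ satisfying \eqref{lower} and $\V_{1} = \langle r \rangle$. After Lemma \ref{flaglemma}, no other property of the flag was used.
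\end{proof}

Theorem 6.10 of \cite{Fox} adds to Theorem \ref{maintheorem} two statements about the restriction $D$ of $L(r)$ to $\balg$ and the product $x \circ y = x \star y - \tau(x, y)r$ on $\balg$. Note that $L(r)$ preserves $\balg$, since $r \star b = [r, b]$ for $b \in \balg$. Both statements follow from Lemma \ref{flaglemma}, by essentially the arguments of \cite{Fox}.

\begin{corollary}[Fox \cite{Fox}]
Assume the hypotheses of Theorem \ref{maintheorem}.
\begin{enumerate}
\item If the eigenvalues of $D$ are positive real numbers, then $(\balg, \circ)$ is nilpotent: all products of sufficiently many factors vanish, however associated.
\item If $D$ is invertible, then $(\alg, \star)$ is simple.
\end{enumerate}
\end{corollary}
\begin{proof}
For $x, y \in \balg$, $x \circ y$ is the projection of $x \star y$ onto $\balg$ along $r$, and this projection commutes with $L(r)$. Applying $[L(r), L(x)] = L(Dx)$ to $y$ and projecting shows that $D$ is a derivation of $\circ$. A product of generalized eigenvectors of $D$ thus lies in the generalized eigenspace belonging to the sum of their eigenvalues. If the eigenvalues are positive, this space is zero once there are enough factors.

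Suppose $D$ is invertible. Since $r \star r = r$, so is $L(r)$. Let $z \neq 0$ belong to a two-sided ideal $\mathbb{J}$, and choose $y$ with $\tau(y, z) = 1$. Then $r = (y \star z) \star r \in \mathbb{J}$, and so $\alg = r \star \alg \subset \mathbb{J}$.
\end{proof}

\section{Examples}\label{examplesection}
The first example checks the value of $\kc$, and the other two show the scope of Corollary \ref{solvablecorollary}.

\begin{example}
The Cayley algebra of \cite[section 7]{Fox} is $\rea^{n}$ with the product $(x \star y)_{i} = ix_{n}y_{i} + \sum_{j = 1}^{i-1}x_{i-j}y_{j}$. The level sets of its characteristic polynomial are the Cayley hypersurfaces of \cite{Eastwood-Ezhov}. Here $\tau(x, y) = n^{2}x_{n}y_{n} + n\sum_{j = 1}^{n-1}x_{n-j}y_{j}$, so $\det \tau = (-1)^{(n-1)(n-2)/2}n^{n+1}$. Theorem \ref{maintheorem} gives $\kc = (-1)^{n(n-1)/2}n^{n+1}$, the value obtained in \cite{Fox} by a separate computation.
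\end{example}

\begin{example}
Let $J$ be rotation of the Euclidean plane through a right angle, and let $D = \tfrac{1}{2}I + J$. On $\rea^{2} \oplus \langle r \rangle$ define
\begin{align*}
(x + sr) \star (y + tr) = sDy + (x \cdot y + st)r.
\end{align*}
This is left-symmetric because $D + D^{t} = I$. Its trace form is the Euclidean inner product, and its derived subalgebra is the abelian subalgebra $\rea^{2}$. Corollary \ref{solvablecorollary} applies, although $L(r)$ has nonreal eigenvalues. In this case $P(x + sr) = 1 + s - \tfrac{1}{2}|x|^{2}$.
\end{example}

\begin{example}
Solvability cannot be omitted. The associative algebra of $2 \times 2$ matrices is an LSA with nondegenerate trace form $\tau(x, y) = 2\tr xy$ and codimension one derived subalgebra. Its characteristic polynomial $\det(I + x)^{2}$ vanishes to fourth order at $x = -I$, so does not solve \eqref{ma} for any $\kc \neq 0$.
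\end{example}

\end{document}
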